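\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathrm E}
\newcommand{\pr}{\mathrm P}

\title{On slow mixing beyond the tree threshold: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider local Markov chains for the hard-core model with activity $\lambda$ on a random $d$-regular bipartite graph. Mossel, Weitz and Wormald proved that these chains need exponential time to mix when $d\ge3$ and $\lambda$ is slightly larger than the uniqueness threshold $\lambda_c(d)$ of the $d$-regular tree. Later work extended their theorem to all $\lambda>\lambda_c(d)$.

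We give a short proof from first principles that covers all $\lambda>\lambda_c(d)$. The randomness of the graph enters only through a first moment and Markov's inequality. The matching lower bound on the partition function, a case of an inequality of Ruozzi, holds for every bipartite graph, and we prove it by deleting one edge at a time. Applied with slightly different activities on the two sides, it shows that both phases carry substantial weight.
\end{abstract}

\section{Introduction}

\subsection{Sampling from the hard-core model}
The hard-core model with activity $\lambda$ gives each independent set $I$ of a graph a probability proportional to $\lambda^{|I|}$. On the infinite $d$-regular tree it has a unique Gibbs measure exactly when
\[
\lambda\le\lambda_c(d)=\frac{(d-1)^{d-1}}{(d-2)^d};
\]
see~\cite{Kelly}. For $\lambda<\lambda_c(d)$, Weitz~\cite{Weitz} gave an efficient approximate counting algorithm for all graphs of maximum degree $d$. In the other direction, Dyer, Frieze and Jerrum~\cite{DFJ} showed that local Markov chains are slow on random regular bipartite graphs when $\lambda=1$ and $d\ge6$. Mossel, Weitz and Wormald~\cite{MWW} showed that the slowdown begins at the tree threshold: it occurs for every $d\ge3$ and every $\lambda$ in an interval $(\lambda_c(d),\lambda_c(d)+\epsilon_d)$.

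The purpose of this paper is to give an elementary proof of their theorem. We first state the result, and then describe the earlier proofs and the ideas that we borrow.

\subsection{Our results}
\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\lambda>\lambda_c(d)$. There exist $a>1$ and $\delta>0$, depending only on $d$ and $\lambda$, such that the following holds with probability tending to $1$ for a random $d$-regular bipartite graph with $n$ vertices on each side. Every Markov chain on independent sets that preserves the hard-core distribution and changes at most $\delta n$ vertices per step has mixing time at least $a^n/4$.

In particular, the mixing time is $\Omega(a^n)$ for the Glauber dynamics and for every reversible dynamics that updates $o(n)$ vertices per step.
\end{theorem}

This contains~\cite[Theorem~1.1]{MWW}. The larger range of $\lambda$ is already known~\cite{GGSVY,GSV16}; our contribution is the proof.

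\subsection{Earlier proofs and computational complexity}
Slow mixing is caused by balanced independent sets being exponentially lighter than both the sets that favor the left side and those that favor the right side. For the \emph{expected} weights this is a calculus exercise. The difficulty is to bound from below the weight of each of the two phases in a \emph{typical} graph.

In~\cite{MWW} this is done by the second moment method. It requires a three-variable optimization (computer-assisted for $d=3$), the exact limiting ratio of the moments, and small subgraph conditioning. Sly~\cite{Sly} built on this analysis to prove that approximate counting is hard just above $\lambda_c(d)$, and the optimization was then carried out for all $\lambda>\lambda_c(d)$ in~\cite{GGSVY,GSV16}. Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV15} later gave a much shorter treatment of the optimization, for all spin systems, using the multiplicativity of induced matrix norms. They again pass to typical graphs by moment asymptotics and small subgraph conditioning.

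Sly and Sun~\cite{SS} proved hardness without second moments. They compute the free energy of locally tree-like bipartite graphs by interpolating in $\lambda$, using local weak limits and an extremal property of the semi-translation-invariant Gibbs measures on the tree. Recently Ju, Liu and Yin~\cite{JLY} determined the order of the exponent of the worst-case mixing time as $\lambda\downarrow\lambda_c(d)$, with lower bounds built from random symmetric bipartite gadgets.

These works obtain finer information than Theorem~\ref{thm:main}, as their hardness reductions require. We show that the slow mixing theorem needs none of this machinery.

\subsection{Our proof and the Bethe approximation}
The exponent of the expected partition function is also the value predicted by the Bethe (or replica symmetric) approximation. Ruozzi~\cite{Ruozzi} proved that this approximation is a lower bound for every log-supermodular binary model, a class that includes the bipartite hard-core model after the spins on one side are flipped. His proof combines a description of the Bethe approximation by graph covers with an extension of the four functions theorem. Weller and Jebara~\cite{WJ} gave another proof for pairwise models by clamping variables. For related results on free energies of regular graphs see~\cite{Csikvari,Meszaros}.

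Our Proposition~\ref{p:lower} is a special case of Ruozzi's inequality, and we prove it in full. The proof adapts the capacity method of Gurvits~\cite{Gurvits}, as developed by Anari and Oveis Gharan~\cite{AO} and by Straszak and Vishnoi~\cite{SV}. The last of these is the closest: it derives Bethe lower bounds by induction over edges from a two-site correlation inequality that holds under all external fields. For the hard-core model the induction can be run on the graph itself, and each step is an explicit rescaling of two activities.

\subsection{Proof technique}
As in~\cite{DFJ,MWW}, we bound the weight of the balanced sets by its expectation. We then use the deterministic lower bound twice. With activity $\lambda$ everywhere, it shows that the partition function is within a polynomial factor of its expectation, so balanced sets are exponentially unlikely. This leaves the possibility that one phase carries nearly all the weight. To exclude it we raise the activity slightly on one side and lower it on the other, which is the usual exponential tilt of large deviation theory. The lower bound forces the partition function to grow by a factor that only the sets favoring the first side can supply.

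The proof uses no second moment, concentration inequality, cycle count or Gibbs measure on the tree. It also does not need to locate or count the maxima of the first moment exponent.

\section{Preliminaries and statements of results}

\subsection{The random graph model}
Let $V_1,V_2$ be disjoint sets of size $n$. As in~\cite{MWW}, $\cG(n,d)$ is the union of $d$ independent uniformly random perfect matchings between $V_1$ and $V_2$. Parallel edges are kept, so there are exactly $dn$ edges. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$ with $d$ and $\lambda$ fixed. We work in $\cG(n,d)$; the remark in Section~\ref{s:first} gives the same results for the uniformly random simple $d$-regular bipartite graph.

\subsection{The hard-core model}
Let $\cI_G$ be the family of independent sets of $G$. Given positive activities $x=(x_v)$ on the vertices, the \emph{weight} of $I$ is $\prod_{v\in I}x_v$, and $Z_G(x)$ is the total weight of $\cI_G$. When all activities equal $\lambda$ we write $Z_G$, and the hard-core distribution is $\mu[I]=\lambda^{|I|}/Z_G$.

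\subsection{Local dynamics}
A step of the Glauber dynamics picks a uniformly random vertex and resamples it from $\mu$ conditioned on the other vertices. We use only that this preserves $\mu$ and changes at most one vertex. The \emph{mixing time} of a chain is the least $T$ such that, from every initial state, the law after $T$ steps is within total variation distance $1/(2e)$ of $\mu$. The following bound is standard; compare~\cite[Claim~2.3]{DFJ}.

\begin{claim}\label{c:barrier}
Consider a finite Markov chain with stationary distribution $\mu$, and sets of states $A,B$ with $0<\mu[A]\le\frac12$. If every transition that leaves $A$ lands in $B$, then the mixing time is at least $\mu[A]/(4\mu[B])$.
\end{claim}

\begin{proof}
Start the chain $(X_t)$ from $\mu$ conditioned on $A$. The law of $X_0$ is pointwise at most $\mu/\mu[A]$, and by stationarity so is the law of every $X_t$. If the mixing time $T$ is finite, then
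\[
\frac14\le\frac12-\frac1{2e}\le\pr[X_T\notin A]\le\sum_{t=1}^T\pr[X_t\in B]\le T\,\frac{\mu[B]}{\mu[A]}.\qedhere
\]
\end{proof}

\subsection{Main result}
Define the \emph{bias} of $I$ by $b(I)=(|I\cap V_1|-|I\cap V_2|)/n\in[-1,1]$, and partition $\cI_G$ into
\[
\cI_1^\delta=\{b>\delta\},\qquad \cI_B^\delta=\{|b|\le\delta\},\qquad \cI_2^\delta=\{b<-\delta\}.
\]

\begin{theorem}\label{t:bottleneck}
Let $d\ge3$ and $\lambda>\lambda_c(d)$. There exist $a>1$ and $\delta,C>0$ such that a.a.s.\ for $G$ drawn from $\cG(n,d)$,
\[
\mu[\cI_B^\delta]\le a^{-n}\min\{\mu[\cI_1^\delta],\mu[\cI_2^\delta]\}
\qquad\text{and}\qquad
\min\{\mu[\cI_1^\delta],\mu[\cI_2^\delta]\}\ge n^{-C}.
\]
\end{theorem}

Both inequalities persist when $\delta$ is replaced by $0$, so this includes Theorem~2.2 and the statement of Conjecture~2.4 in~\cite{MWW}.

Theorem~\ref{thm:main} follows at once. A step that changes at most $\delta n$ vertices changes the bias by at most $\delta$, so it cannot pass between $\cI_1^\delta$ and $\cI_2^\delta$. Now apply Claim~\ref{c:barrier} with $A$ the less likely of these two sets and $B=\cI_B^\delta$.

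\section{Proof of the main theorem}\label{s:main}
We state three ingredients and deduce Theorem~\ref{t:bottleneck} from them. Let $h(x)=-x\ln x$, with $h(0)=0$, and let $H(x)=h(x)+h(1-x)$. On the triangle $\cT=\{(\alpha,\beta):\alpha,\beta\ge0,\ \alpha+\beta\le1\}$ define the continuous symmetric functions
\begin{align*}
\Psi(\alpha,\beta)&=h(1-\alpha-\beta)-h(1-\alpha)-h(1-\beta),\\
\Phi(\alpha,\beta)&=(\alpha+\beta)\ln\lambda+H(\alpha)+H(\beta)+d\,\Psi(\alpha,\beta),
\end{align*}
and put $M=\max_{\cT}\Phi$. Let $Z_G^{\alpha,\beta}$ be the total weight, at activity $\lambda$, of the independent sets with $\alpha n$ vertices in $V_1$ and $\beta n$ vertices in $V_2$.

The first two ingredients are weak forms of facts from~\cite{DFJ,MWW}. We prove them in Section~\ref{s:first}.

\begin{proposition}\label{p:first}
Let $\alpha n,\beta n\in\{0,\dots,n\}$ and let $G$ be drawn from $\cG(n,d)$. If $(\alpha,\beta)\in\cT$ then $\E[Z_G^{\alpha,\beta}]\le(n+1)^d e^{n\Phi(\alpha,\beta)}$. Otherwise $Z_G^{\alpha,\beta}=0$.
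\end{proposition}

\begin{lemma}\label{l:diag}
If $d\ge3$ and $\lambda>\lambda_c(d)$, then $\Phi(x,x)<M$ for all $x\in[0,\frac12]$.
\end{lemma}

The third ingredient involves no randomness. It is proved in Section~\ref{s:lower}.

\begin{proposition}\label{p:lower}
Let $G$ be any bipartite multigraph with $m$ edges between $V_1$ and $V_2$. For all positive activities $x$ and all $(\alpha,\beta)\in\cT$,
\begin{equation}\label{eq:lower}
\ln Z_G(x)\ \ge\ \alpha\sum_{u\in V_1}\ln x_u+\beta\sum_{v\in V_2}\ln x_v+nH(\alpha)+nH(\beta)+m\,\Psi(\alpha,\beta).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:bottleneck}]
By Lemma~\ref{l:diag} and compactness, there are $\delta,\epsilon>0$ such that $\Phi\le M-\epsilon$ at all points of $\cT$ with $|\alpha-\beta|\le2\delta$. As $\Phi$ is symmetric, it therefore has a maximizer $(\alpha^*,\beta^*)$ with $\alpha^*-\beta^*>2\delta$.

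Put $R=(n+1)^{d+3}$. Sum Proposition~\ref{p:first} over at most $(n+1)^2$ pairs $(\alpha,\beta)$ and apply Markov's inequality. With probability at least $1-2/(n+1)$,
\begin{equation}\label{eq:markov}
Z_G\le Re^{nM}\qquad\text{and}\qquad Z_G\cdot\mu[\cI_B^\delta]\le Re^{n(M-\epsilon)}.
\end{equation}
Fix a graph $G$ satisfying~\eqref{eq:markov}.

For $K\ge1$, give activity $\lambda K^{1/n}$ to the vertices of $V_1$ and $\lambda K^{-1/n}$ to those of $V_2$. The weight of $I$ becomes $\lambda^{|I|}K^{b(I)}$. Proposition~\ref{p:lower} at $(\alpha^*,\beta^*)$, with $m=dn$, gives
\begin{equation}\label{eq:tilt}
Z_G\sum_{I\in\cI_G}\mu[I]\,K^{b(I)}\ \ge\ e^{nM}K^{\alpha^*-\beta^*}\ \ge\ e^{nM}K^{2\delta}.
\end{equation}
Taking $K=1$ yields $Z_G\ge e^{nM}$, so by~\eqref{eq:markov},
\begin{equation}\label{eq:balanced}
\mu[\cI_B^\delta]\le Re^{-\epsilon n}.
\end{equation}
Next take $K=(2R)^{1/\delta}$. Since $b\le\delta$ outside $\cI_1^\delta$ and $b\le1$ everywhere, \eqref{eq:markov} and~\eqref{eq:tilt} give
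\[
2K^\delta=\frac{K^{2\delta}}R\le\sum_{I\in\cI_G}\mu[I]\,K^{b(I)}\le K^\delta+K\mu[\cI_1^\delta].
\]
Hence $\mu[\cI_1^\delta]\ge1/K$. The same argument applies with $V_1$ and $V_2$ exchanged, so
\begin{equation}\label{eq:phases}
\min\{\mu[\cI_1^\delta],\mu[\cI_2^\delta]\}\ge(2R)^{-1/\delta}.
\end{equation}
For large $n$, \eqref{eq:balanced} and~\eqref{eq:phases} give the theorem with $a=e^{\epsilon/2}$ and $C=(d+4)/\delta$.
\end{proof}

\section{The exponent of the first moment}\label{s:first}

\begin{proof}[Proof of Proposition~\ref{p:first}]
Since $G$ has a perfect matching, no independent set has more than $n$ vertices. So let $(\alpha,\beta)\in\cT$, and fix $\alpha n$ vertices of $V_1$ and $\beta n$ vertices of $V_2$. A uniform perfect matching has no edge between the two sets with probability
\begin{equation}\label{eq:matching}
\binom{(1-\beta)n}{\alpha n}\bigg/\binom n{\alpha n}\ \le\ (n+1)\,e^{n\Psi(\alpha,\beta)},
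\end{equation}
where we used the standard bounds $e^{NH(k/N)}/(N+1)\le\binom Nk\le e^{NH(k/N)}$. The $d$ matchings are independent, there are at most $e^{nH(\alpha)+nH(\beta)}$ choices of the two sets, and each choice has weight $\lambda^{(\alpha+\beta)n}$. Multiplying gives the bound.
\end{proof}

\begin{remark}
In the pairing model each vertex has $d$ half-edges, and the two sides are joined by one uniform matching of size $dn$. By~\eqref{eq:matching} with $dn$ in place of $n$, and since $dn+1\le(n+1)^d$, Proposition~\ref{p:first} holds in this model too. Hence so do our theorems. The pairing model is simple with probability tending to $e^{-(d-1)^2/2}>0$, and conditioned on this it is uniform over simple $d$-regular bipartite graphs~\cite{ONeil,Wormald}. Both theorems therefore also hold a.a.s.\ in the uniform model.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{l:diag}]
Write
\[
\Phi(\alpha,\beta)=(\alpha+\beta)\ln\lambda+d\,h(1-\alpha-\beta)+g(\alpha)+g(\beta),
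\qquad g(x)=h(x)-(d-1)h(1-x).
\]
On $(0,\frac12)$ the derivative of $x\mapsto\Phi(x,x)$ is $2\ln(\lambda/\ell(x))$, where
\[
\ell(x)=\frac{x}{1-2x}\left(\frac{1-x}{1-2x}\right)^{d-1}
\]
increases strictly from $0$ to $\infty$. So $\Phi(x,x)$ is largest at the point $p\in(0,\frac12)$ with $\ell(p)=\lambda$. Since $\ell(1/d)=\lambda_c(d)<\lambda$, we have $p>1/d$, and therefore
\[
g''(p)=\frac{d-1}{1-p}-\frac1p>0.
\]
For small $s>0$ it follows that
\[
\Phi(p+s,p-s)-\Phi(p,p)=g(p+s)+g(p-s)-2g(p)>0.\qedhere
\]
\end{proof}

\section{A lower bound for every bipartite graph}\label{s:lower}
It remains to prove Proposition~\ref{p:lower}. We need the well-known fact that vertices on opposite sides are negatively correlated. This is a case of the FKG inequality~\cite{FKG}; we include the standard proof by exchanging two configurations on a component (compare~\cite{BS}).

\begin{lemma}\label{l:corr}
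In a bipartite multigraph with positive activities, fix $u\in V_1$ and $v\in V_2$. Let $Z_{00},Z_{10},Z_{01},Z_{11}$ be the total weights of the independent sets whose intersection with $\{u,v\}$ is $\emptyset,\{u\},\{v\},\{u,v\}$, respectively. Then $Z_{11}Z_{00}\le Z_{01}Z_{10}$.
\end{lemma}

\begin{proof}
Let $I$ be counted by $Z_{11}$ and $J$ by $Z_{00}$, and let $S$ be the component of $u$ in the subgraph induced by $I\cup J$. Every edge of this subgraph joins $I\setminus J$ to $J\setminus I$, so a path in it from $u$ to $v$ would have even length. As $u$ and $v$ lie on opposite sides, $v\notin S$.

Exchange $I$ and $J$ on $S$, giving $(I\setminus S)\cup(J\cap S)$ and $(J\setminus S)\cup(I\cap S)$. These sets are independent because $S$ is a component, and they are counted by $Z_{01}$ and $Z_{10}$, respectively. The exchange preserves the product of the weights. It also preserves $I\cup J$, and hence $S$, so it is injective.
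\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
By continuity we may assume that $(\alpha,\beta)$ is in the interior of $\cT$. For positive numbers $y_i$ and a positive probability vector $(q_i)$, concavity of the logarithm gives
\begin{equation}\label{eq:jensen}
\ln\sum_i y_i\ \ge\ \sum_i\bigl(q_i\ln y_i+h(q_i)\bigr).
\end{equation}
We use induction on $m$, for all activities simultaneously. If $m=0$ then $Z_G(x)=\prod_w(1+x_w)$. Applying~\eqref{eq:jensen} to each factor, with $q=(1-\alpha,\alpha)$ on $V_1$ and $q=(1-\beta,\beta)$ on $V_2$, gives~\eqref{eq:lower}.

If $m\ge1$, obtain $G'$ by deleting one edge $uv$, where $u\in V_1$ and $v\in V_2$. Let $Z_{ij}$ be the weights in Lemma~\ref{l:corr} for $G'$ and $x$. Then $Z_{00},Z_{10},Z_{01}$ are positive and, whether or not the deleted edge has a parallel copy,
\[
Z_G(x)=Z_{00}+Z_{10}+Z_{01}.
\]
Obtain $x'$ from $x$ by multiplying $x_u$ by $s$ and $x_v$ by $t$, where
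\[
s=\frac{\alpha}{1-\alpha}\cdot\frac{Z_{00}}{Z_{10}},\qquad
t=\frac{\beta}{1-\beta}\cdot\frac{Z_{00}}{Z_{01}}.
\]
By Lemma~\ref{l:corr},
\begin{align*}
Z_{G'}(x')&=Z_{00}+sZ_{10}+tZ_{01}+stZ_{11}\\
&\le Z_{00}\Bigl(1+\frac{sZ_{10}}{Z_{00}}\Bigr)\Bigl(1+\frac{tZ_{01}}{Z_{00}}\Bigr)
=\frac{Z_{00}}{(1-\alpha)(1-\beta)}.
\end{align*}
Take logarithms and substitute the values of $s$ and $t$:
\begin{align*}
&\ln Z_{G'}(x')-\alpha\ln s-\beta\ln t+\Psi(\alpha,\beta)\\
&\qquad\le(1-\alpha-\beta)\ln Z_{00}+\alpha\ln Z_{10}+\beta\ln Z_{01}+H(\alpha)+H(\beta)+\Psi(\alpha,\beta)\\
&\qquad=(1-\alpha-\beta)\ln Z_{00}+\alpha\ln Z_{10}+\beta\ln Z_{01}+h(1-\alpha-\beta)+h(\alpha)+h(\beta)\\
&\qquad\le\ln Z_G(x).
\end{align*}
The last step is~\eqref{eq:jensen} with $q=(1-\alpha-\beta,\alpha,\beta)$. Now apply the induction hypothesis for $G'$ and $x'$ to the first line. The terms $\alpha\ln s$ and $\beta\ln t$ cancel, and what remains is the right side of~\eqref{eq:lower}.
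\end{proof}

\end{document}
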